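\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pitwo}{\frac{\pi}{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Alexandrov Spaces with Maximal Radius and Manifold Boundary}
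\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of Alexandrov spaces with $\curv\geq1$ and
radius $\pitwo$ whose boundary is a nonempty topological manifold. Such a
space is a spherical join, or the quotient of a join with a unit sphere by a
compact group acting freely on that sphere, or a $17$-dimensional space
bounded by the Cayley plane. This removes the homology sphere hypothesis from
the Topological Regularity Theorem of Grove and Petersen, and it describes
the space itself instead of its double. When the boundary is a sphere only
joins occur.
\end{abstract}

\maketitle

\section*{Introduction}

An Alexandrov space $X$ with $\curv X\geq1$ and $\partial X\neq\emptyset$
lies within distance $\pitwo$ of its \emph{soul} $s$, the unique point
farthest from $\partial X$. Thus $\rad X\leq\pitwo$. Grove and Petersen
\cite{GP} studied the case of equality. They showed that the \emph{edge}
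$E=\{x\in X\mid |xs|=\pitwo\}$ is then a convex subset of $\partial X$ with
$\rad E\geq\pitwo$, and used it to prove a series of rigidity theorems.

The one with the weakest hypothesis is their Topological Regularity Theorem:
if $\partial X$ is a topological manifold and a $\Z_2$-homology sphere, then
the double $D(X)$ is a finite quotient of a spherical join. They extend this
to manifolds covered by $\Z_2$-homology spheres. It cannot be extended to all
manifolds, since they also construct a circle quotient of a join with
boundary $\mathbb{CP}^2$. Whether $X$ itself is a quotient of a join is left
open in \cite[Remark 5.8]{GP}.

Our purpose is to treat all manifold boundaries. For a subset $C$ of a space
with $\curv\geq1$ let $C^\circ$ be the set of points at distance $\geq\pitwo$
from every point of $C$. Sets of this form will be called \emph{polar}.

\begin{defn*}
A \emph{reduced edge} of $X$ is a polar set $\hat E\subset E$ with
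$\partial\hat E=\emptyset$ and $\rad\hat E\geq\pitwo$. Its \emph{spine} is
$\hat S=\hat E^\circ$.
\end{defn*}

Reduced edges exist by \cite[Proposition 5.1]{GP}.

\begin{thm*}[Manifold Boundary]
Let $X^n$ be an Alexandrov space with $\curv\geq1$,
$\partial X\neq\emptyset$, and $\rad X=\pitwo$. If $\partial X$ is a
topological manifold, or just a homology manifold, then one of the following
holds.
\begin{enumerate}
\item $X=\hat E*\hat S$ for a reduced edge $\hat E$.
\item $X=(\Sph^k(1)*W)/G$. Here $G\subset O(k+1)$ is a nontrivial compact
group that acts freely on $\Sph^k(1)$, and no orbit spans $\R^{k+1}$. The
space $W$ has $\curv\geq1$ and $\partial W\neq\emptyset$, and $G$ acts on it
isometrically, and freely away from the soul.
\item $n=17$, $\partial X$ is homeomorphic to the Cayley plane, and on an
open dense set $(0,\pitwo)\times(0,R)\times\Sph^{15}$ the metric is
\[
dt^2+\sin^2t\,dr^2+\cos^2t\,g_h
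+\frac{f(r)^2\sin^2t\cos^2t}{\cos^2t+f(r)^2\sin^2t}\,g_v .
\]
Here $g_h$ and $g_v$ are the horizontal and vertical parts of the round
metric for the Hopf fibration $\Sph^{15}\to\Sph^8$, and
$dr^2+f(r)^2g_{\Sph^7}$ is a metric with $\curv\geq1$ on the $8$-disc.
\end{enumerate}
\end{thm*}

All three cases occur, and every space as in (2) has maximal radius. Under
the hypothesis of the Topological Regularity Theorem, case (3) is excluded
and $G$ is finite (remark \ref{rem:finite}). So the conclusion is stronger
there too: $X$ itself is a finite quotient of a join, and one factor is a
unit sphere unless the group is trivial.

Grove and Petersen obtain an actual join from metric assumptions at the soul,
namely that $s$ is regular or that $\rad S_sX>\pitwo$. Both make $\partial X$
a sphere, and this turns out to be all that is needed.

\begin{thm*}[Spherical Boundary]
Let $X$ have $\curv\geq1$, $\partial X\neq\emptyset$, and $\rad X=\pitwo$. If
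$\partial X$ is a homology manifold with the integral homology of a sphere,
then $X=\hat E*\hat S$ for every reduced edge $\hat E$.
\end{thm*}

Both this result and the Topological Regularity Theorem rest on the identity
$\dim\hat E+\dim\hat S=n-1$, which makes the work of Rong and Wang \cite{RW}
available. The identity fails for general manifold boundaries. We replace it
by the next theorem, whose hypothesis concerns only the points of $\hat E$.

\begin{thm*}[Submetry]
Let $X$ have $\curv\geq1$, $\partial X\neq\emptyset$, and $\rad X=\pitwo$,
and let $\hat E$ be a reduced edge. Assume that for each $a\in\hat E$ either
$\partial X$ is a homology manifold near $a$, or $\rad S_a\hat E>\pitwo$.
Then $|x\hat E|+|x\hat S|=\pitwo$ for all $x\in X$, and the resulting map
$X\to\hat E*\hat S$ is a submetry. It is an isometry if
$\diam\hat E>\pitwo$.

In particular, $X=\hat E*\hat S$ whenever $\rad\hat E>\pitwo$, with no
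assumption on the soul or on the boundary.
\end{thm*}

These spaces therefore admit submetries onto $[0,\pitwo]$, a property asked
about in \cite[Remark 5.13]{GP}. We do not know whether the local hypothesis
can be dropped, and we do not classify spaces with arbitrary singular
boundary.

Other work following \cite{GP} has gone in different directions. Ge and Li
\cite{GL} prove rigidity under metric hypotheses on the boundary, and Deng
and Kapovitch \cite{DK} treat the volume of the boundary for arbitrary
curvature and radius bounds. Our list is closer in spirit to the Riemannian
diameter and radius rigidity theorems of Gromoll and Grove \cite{GG} and
Wilhelm \cite{Wi}, and the use of the fibration of a normal sphere over the
dual set comes from \cite{GG}. The principle that a distance nonincreasing
retraction forces flat strips is Perelman's \cite{P2}. His proof uses Rauch
comparison, which is not available here. In its place we use the radius
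assumption and the infinite geodesics of \cite{KLP,BMS}.

Section 1 fixes notation and lists the results we quote. Section 2 proves the
Spherical Boundary Theorem and section 3 the Submetry Theorem. Examples are
given in section 4. Section 5 shows that a space which is not a join has a
round normal sphere with a linear fibration, and section 6 recovers the
metric from it. Statements in \cite{GP} are numbered as in the arXiv version.

\section{Preliminaries on Cones}

We refer to \cite{BBI,Pe} for background. Throughout, $Z$ is a finite
dimensional Alexandrov space with $\curv\geq1$. In dimension $0$ this means a
point or $\Sph^0$, a pair of points at distance $\pi$. We regard $Z$ as the
unit sphere of its Euclidean cone $CZ$, with vertex $o$, so that
$C(Z_1*Z_2)=CZ_1\times CZ_2$. We say that $Z$ has no boundary if $CZ$ has
none, and that a closed set $A\subset Z$ is convex if any two points of $CA$
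are joined by some geodesic in $CA$. Geodesics are minimal unless they are
called local. \emph{Short} means $1$-Lipschitz. Maps between spaces with
$\curv\geq1$ are extended homogeneously to their cones.

Distances are written $|xy|$ in $Z$ and $d(x,y)$ in cones. For $x,y\in CZ$
put $|x|=d(o,x)$, $\hat x=x/|x|$, and
\[
\ip xy=\tfrac12\left(|x|^2+|y|^2-d(x,y)^2\right)=|x||y|\cos|\hat x\hat y|.
\]
For $a\in Z$ we have $\ip xa=\lim_{t\to\infty}(t-d(x,ta))$. So $\ip\cdot a$
is a Busemann function, and it is convex and short. A geodesic from $\hat x$
to $\hat y$ spans a flat sector, and $x+y$ denotes the vector sum in any such
sector. Convexity gives
\begin{equation}\label{eq:sub}
\ip{x+y}z\leq\ip xz+\ip yz .
\end{equation}
If $f$ is a short map between cones and $f(ta)=ta'$ for unit vectors $a,a'$
and all $t\geq0$, then the limit formula gives
\begin{equation}\label{eq:short}
\ip{f(x)}{a'}\geq\ip xa .
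\end{equation}

An \emph{$a$-ray} from $x$ is a curve $x_t=x+ta$, $t\geq0$, in a fixed
sector. Equivalently, it is a short curve with $x_0=x$ and
$\ip{x_t}a\geq\ip xa+t$. As $t\to\infty$ the pointed spaces $(CZ,ta)$
converge to the tangent cone $T_aCZ=\R\times T_aZ$. We call this
\emph{convergence along $a$}, and we write $a$ also for the radial unit
vector in $T_aCZ$. An $a$-ray from $x$ converges along $a$ to a vector
$\log_ax$ of norm $|x|$, called a \emph{logarithm} of $x$. If $x_t\to\eta$
along $a$, then the first variation formula reads
\begin{equation}\label{eq:first}
\ip{x_t}z-t\ip az\longrightarrow\max\ip\eta{\log_az},
\end{equation}
where the maximum is over all logarithms of $z$.

We use the following variant of the gradient exponential map.

\begin{lem}\label{lem:exp}
For $a\in Z$ there is a short map $\exp_a:T_aCZ\to CZ$ such that
\begin{enumerate}
\item $\exp_a(\log_ax)=x$ for every logarithm of every $x$,
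\item $\ip{\exp_a\eta}z\geq\ip\eta{\log_az}$ for all $\eta$ and $z$,
\item $\exp_a(\eta+ta)\to\eta$ along $a$.
\end{enumerate}
\end{lem}

\begin{proof}
The gradient flow $\Psi_t$ of the concave function $-\ip\cdot a$ is short,
and $\Psi_t(x+ta)=x$. Let $\exp_a$ be a sublimit of the maps
$\Psi_t:(CZ,ta)\to(CZ,o)$. Then (1) holds, and (2) follows from
\eqref{eq:short}. Property (3) follows from (1) when $\eta+ta$ is a logarithm
for large $t$, and such $\eta$ are dense.
\end{proof}

We need some topology from \cite{P1,K,GP93,HS}. Every point has a
neighborhood homeomorphic to its tangent cone. A compact space $F$ without
boundary and of dimension $k\geq1$ is a connected manifold away from a closed
set of codimension $\geq2$. It has $H_k(F;\Z_2)=\Z_2$, and $H_k(F;\Z)$ is
either zero or generated by a fundamental class. If $\partial Z\neq\emptyset$,
then $Z$ is homeomorphic to the cone over $\partial Z$ with the soul as
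vertex, and $f=\sin|\cdot\,\partial Z|$ satisfies $\ddot f+f\leq0$ along
geodesics \cite[3.3.1]{Pe}.

Homology manifolds are taken over $\Z$. They satisfy Poincar\'e--Alexander
duality, and their direct factors are homology manifolds \cite{Br}. Note that
$CZ$ is a homology manifold precisely when $Z$ is one and has the homology of
a sphere.

The remaining results that we quote are these.

\begin{thm}[{\cite{GM}, see \cite[1.1.3]{RW}}]\label{thm:GM}
If equality holds in the hinge comparison, then the hinge spans an
isometrically embedded spherical triangle. The same holds for a point and a
geodesic if equality holds in the comparison for the distance to an interior
point of the geodesic.
\end{thm}

\begin{thm}[{\cite[Lemma 1.3 and Theorem A]{RW}}]\label{thm:RW}
Let $F\subset Z^n$ be convex without boundary, and let $F'=F^\circ$ be
nonempty.
\begin{enumerate}
\item (Yamaguchi) $|xy|=\pitwo$ for all $x\in F$ and $y\in F'$.
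\item $\dim F+\dim F'\leq n-1$.
\item If equality holds and $F'$ has no boundary, then
$Z=(\tilde F*\tilde F')/\Gamma$ with $F=\tilde F/\Gamma$ and
$F'=\tilde F'/\Gamma$, where the finite group $\Gamma$ acts effectively and
isometrically on both factors.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{KLP}, \cite{BMS}}]\label{thm:geod}
In an Alexandrov space of positive dimension without boundary, almost every
point is the starting point of a local geodesic of infinite length.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{FL}}]\label{thm:deRham}
A finite dimensional geodesic space is the product of a Euclidean space and
finitely many irreducible non-Euclidean spaces. The fibers of this
decomposition through a given point are unique up to order.
\end{thm}

\section{Joins from Topology}

A closed set $A\subset Z$ is a \emph{retract} if there is a short retraction
$P:CZ\to CA$. Retracts are convex, and \eqref{eq:short} gives
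$\ip{Px}a\geq\ip xa$ for $a\in A$.

\begin{lem}\label{lem:retract}
Polar sets are retracts. If $A\subset Z$ is a retract and $a\in A$, then
$S_aA\subset S_aZ$ is a retract.
\end{lem}

\begin{proof}
The first claim is Sharafutdinov's construction. The cone over $C^\circ$ is
the zero set of the convex function $h=\max\{0,\sup_{c\in C}\ip\cdot c\}$.
The gradient flow of $-h$ is short and fixes this set. Along a flow line $h$
does not increase and $\frac{d}{dt}|x_t|^2\leq-2h(x_t)$, so $h(x_t)\to0$. Any
sublimit of the flow is therefore a short retraction.

For the second claim, a sublimit of $P$ along $a$ is a short retraction
$\R\times T_aZ\to\R\times T_aA$. Restrict it to $T_aZ$ and project to $T_aA$.
\end{proof}

\begin{lem}\label{lem:proj}
If $F$ has no boundary, then the projection is the only short retraction
$R:CF\times CN\to CF$.
\end{lem}

\begin{proof}
Fix $\xi\in CN$ and let $f_t(\omega)=R(\omega,t\xi)$. Then
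$\ip{f_t(\omega)}\omega\geq|\omega|^2$, so $f_t$ is a homotopy of
$CF-\{o\}$ starting at the identity. If $f_1(o)\neq o$, then $f_1$ maps all
of $CF$ into $CF-\{o\}$, and $F$ is contractible. This is impossible. Hence
$f_1(o)=o$ and $|f_1(\omega)|\leq|\omega|$. Together with the first
inequality this gives $f_1(\omega)=\omega$.
\end{proof}

The dimension count in the next proof is that of \cite[Lemma 5.4]{GP}. We add
a linking argument that eliminates the group. Li and Rong \cite{LR} obtain a
join for topologically nice spheres which are already known to be the union
of the geodesics between two convex sets $\pitwo$ apart.

\begin{thm}\label{thm:join}
Let $Y$ have $\curv\geq1$, and assume that $CY$ is a homology manifold. If
$F\subset Y$ is a retract without boundary, then $Y=F*F^\circ$.
\end{thm}

\begin{proof}
Write $F'=F^\circ$, $k=\dim F$, and $l=\dim Y-k-1$. If $k=0$, then $Y$ is a
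suspension with poles $F$. If $l=-1$, then $F$ carries a top dimensional
cycle and so equals $Y$. Assume $k\geq1$ and $l\geq0$. We have $Py\neq o$ for
$y\in Y-F'$, so $F$ is a topological retract of $Y-F'$. Hence
$H_k(Y-F';\Z_2)\neq0$, and by duality $\tilde H^l(F';\Z_2)\neq0$. Thus $F'$
has dimension $\geq l$, and it has no boundary as it is not contractible. By
theorem \ref{thm:RW}, $\dim F'=l$.

If $l=0$, then $Y$ is a suspension with poles $F'$, and $F$ is the whole
equator. Otherwise write $Y=(\tilde F*\tilde F')/\Gamma$. Choose a manifold
point of $\tilde F'$ with trivial isotropy. Its image has a neighborhood
$O\cong\R^l\times C\tilde F$ with $O\cap F'=\R^l$. In particular $\tilde F$
is a homology sphere. With coefficients in $\Z$ or $\Z_2$, duality identifies
\[
H_{k+1}(O,O-F')\to H_{k+1}(Y,Y-F')
\quad\text{with}\quad H^l_c(\R^l)\to H^l(F').
\]
The second map is onto, because $F'$ is a connected manifold away from
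codimension $2$. Since $H_k(Y)=0$, it follows that
$H_k(O-F')\to H_k(Y-F')$ is onto. This is the map
$H_k(\tilde F)\to H_k(F)$ induced by the quotient projection.

A generic point of $F$ has $|\Gamma|$ preimages, so surjectivity over $\Z_2$
shows that $|\Gamma|$ is odd. Then $\Gamma$ preserves the orientation of
$\tilde F$. So $F$ is orientable and the projection has degree
$\pm|\Gamma|$. Surjectivity over $\Z$ gives $|\Gamma|=1$.
\end{proof}

\begin{rem}
The quotient of $\Sph^7$ by the binary icosahedral group, which appears in
\cite[Remark 5.5]{GP}, is not a counterexample. It has $H_3=\Z_{120}$.
\end{rem}

Now let $X$ have $\curv\geq1$, nonempty boundary, and radius $\pitwo$. Its
double $D(X)$ has $\curv\geq1$ and is homeomorphic to the suspension of
$\partial X$, with the two souls $s,\bar s$ as poles. Let $\iota$ be its
reflection. Preimages of polar sets under $D(X)\to X$ are polar. So a reduced
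edge is also a polar set of $D(X)$, and $\iota$ fixes it pointwise.

The first part of the following corollary is the Spherical Boundary Theorem.

\begin{cor}\label{cor:sphere}
Let $\hat E$ be a reduced edge of $X$.
\begin{enumerate}
\item If $\partial X$ is a homology manifold with the homology of a sphere,
then $X=\hat E*\hat S$.
\item If $\partial X$ is a homology manifold near $a\in\hat E$, then
$S_a\hat E$ is a join factor of both $S_aD(X)$ and $S_aX$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply lemma \ref{lem:retract} and theorem \ref{thm:join} with $Y=D(X)$ and
$Y=S_aD(X)$, respectively. The reflection acts trivially on the first factor,
so the quotient is again a join with that factor.
\end{proof}

\section{The Submetry onto a Join}

Call a retract $A\subset Z$ \emph{split} if it has no boundary and
$S_aZ=S_aA*N_a$ for all $a\in A$, where $N_a=(S_aA)^\circ$. In that case
\[
T_aCZ=T_aCA\times CN_a,
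\]
and by lemma \ref{lem:proj} the retraction $P$ converges along $a$ to the
projection. Logarithms of points of $CA$ will always be taken inside $CA$.

In this section $A$ is a split retract with $\dim A\geq1$, and $B=A^\circ$.
The space $Z$ may have boundary. On $CZ$ define
\[
u(x)=\max_{a\in A}\ip xa,\qquad
v(x)=\max\Big\{0,\ \max_{b\in B}\ip xb\Big\},\qquad \rho(x)=d(x,CA).
\]
By theorem \ref{thm:RW}(1) we have $u\geq0$, and its zero set is $CB$. Thus
$\rho^2=|x|^2-u^2$. As $v$ is short and vanishes on $CA$, the \emph{defect}
\[
\delta=\rho^2-v^2=d(\cdot,CB)^2-u^2
\]
is nonnegative. We want to show that it vanishes.

Let $p\in CA$ be nearest to $x$, so that $|p|=u(x)$. Then
\begin{equation}\label{eq:sandwich}
\ip pa\leq\ip xa\leq\ip{Px}a\qquad\text{for all }a\in A.
\end{equation}
For $p=o$ the first inequality is theorem \ref{thm:RW}(1). Otherwise
$\log_{\hat p}x=(p,\xi)$ by first variation, and the inequality follows from
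lemma \ref{lem:exp}.

\begin{lem}\label{lem:mono}
Along an $a$-ray with $a\in A$, the functions $\rho$ and $\delta$ are
nondecreasing.
\end{lem}

\begin{proof}
Let $r<t$ and let $p_t\in CA$ be nearest to $x_t$. By \eqref{eq:sub} and
\eqref{eq:sandwich},
\[
u(x_t)^2=\ip{x_t}{p_t}\leq u(x_r)u(x_t)+(t-r)\ip a{x_t}.
\]
So $\frac d{dt}u(x_t)^2\leq2\ip a{x_t}=\frac d{dt}|x_t|^2$ almost everywhere,
and $\rho$ is nondecreasing. By \eqref{eq:sub}, $v$ is nonincreasing.
\end{proof}

Call $x$ \emph{tight} if $\ip xa=\ip{Px}a$ for all $a\in A$. It is enough to
check this for a single $a$.

\begin{lem}\label{lem:tight}
Assume $\ip xa=\ip{Px}a$ for one $a\in A$, and let $x_t$ be an $a$-ray from
$x$. Then $Px_t$ is an $a$-ray, the logarithms given by the two rays satisfy
$\log_ax=(\log_aPx,\xi)$ for some $\xi$, and every $x_t$ is tight.
\end{lem}

\begin{proof}
The short curve $Px_t$ has $\ip{Px_t}a\geq\ip{x_t}a=\ip{Px}a+t$, so it is an
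$a$-ray. Since $P$ converges to the projection, $\log_ax$ has the stated
form. Moreover $|\xi|=\lim\rho(x_t)\geq\rho(x)$. So if $p\in CA$ is nearest
to $x$, then
\[
|Px|^2=|x|^2-|\xi|^2\leq|p|^2 .
\]
On the other hand $\ip{Px}p\geq|p|^2$ by \eqref{eq:sandwich}. Hence $Px=p$,
and \eqref{eq:sandwich} shows that $x$ is tight. The same argument applies to
each $x_t$.
\end{proof}

Next we move normal vectors along a geodesic $c$ in $A$ of length $<\pi$. Let
$\Omega\subset CA$ be the flat sector over $c$. For $a\in c$ we identify
$\Omega$ with a sector in $T_aCA$ by taking logarithms along $c$. For
$\xi\in CN_a$ put
\[
\phi_{a,\xi}(\omega)=\exp_a(\omega,\xi),\qquad
U(a,\xi)=\{\omega\in\Omega\mid P\phi_{a,\xi}(\omega)=\omega\}.
\]
By lemma \ref{lem:exp}, for $\omega\in\Omega$ and $a'\in c$ we have
\begin{equation}\label{eq:phi}
\ip\omega{a'}\leq\ip{\phi_{a,\xi}(\omega)}{a'}
\leq\ip{P\phi_{a,\xi}(\omega)}{a'} .
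\end{equation}

\begin{lem}\label{lem:transport}
Assume that $U(a,\xi)+\Omega\subset U(a,\xi)$ for all $a$ and $\xi$. If
$U(a,\xi)\neq\emptyset$ and $a'\in c$, then there is a unique
$\xi'\in CN_{a'}$ such that $U(a',\xi')=U(a,\xi)$ and
$\phi_{a',\xi'}=\phi_{a,\xi}$ on this set.
\end{lem}

\begin{proof}
Write $\phi=\phi_{a,\xi}$ and $U=U(a,\xi)$. As $\phi$ and $P$ are short,
$\phi$ preserves distances on $U$. For $\omega\in U$ equality holds in
\eqref{eq:phi}, so $\phi(\omega+ta')$ is an $a'$-ray. By lemma
\ref{lem:tight} it converges along $a'$ to a vector $(\omega,\xi')$. The rays
for $\omega_1$ and $\omega_2$ stay at distance $d(\omega_1,\omega_2)$, so
$\xi'$ does not depend on $\omega$. Hence $\phi_{a',\xi'}=\phi$ on $U$, and
$U\subset U(a',\xi')$. By lemma \ref{lem:exp}(3), $\xi'$ is determined by the
restriction of $\phi$ to $U$, and so is $\xi$. Exchanging $a$ and $a'$
therefore leads back to $\xi$, and gives the opposite inclusion.
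\end{proof}

\begin{lem}\label{lem:long}
Tight points have $\delta=0$.
\end{lem}

\begin{proof}
Let $x$ be tight. If $Px=o$, then $x\in CB$ and we are done. Otherwise almost
every point of $A$ is interior to a geodesic from $\widehat{Px}$ \cite{OS}.
By theorem \ref{thm:geod} one of these points is the start of a unit speed
local geodesic $\gamma:[0,5]\to A$. Take $a\in A$ slightly beyond $\gamma(0)$
on the geodesic from $\widehat{Px}$, and move $x$ along an $a$-ray. It stays
tight and $\delta$ does not decrease. So we may assume that $Px$ is a
positive multiple of $\gamma(0)$.

Choose $\epsilon<\frac14$ so that subarcs of $\gamma$ of length $3\epsilon$
are minimal. For $j\geq1$ with $(j-1)\epsilon\leq4$, let
$a_j=\gamma(j\epsilon)$ and let $\Omega_j$ be the sector over the arc $c_j$
from $a_{j-1}$ to $a_{j+1}$, where $a_0=\gamma(0)$. Geodesics in $A$ between
points of $c_j$ are unique. This has two consequences for the sets
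$U(a,\xi)\subset\Omega_j$. First, they are convex, being fixed point sets of
short maps. Second, they satisfy the hypothesis of lemma
\ref{lem:transport}. Indeed, if $\omega\in U(a,\xi)$ and $a'\in c_j$, then
$P\phi_{a,\xi}(\omega+ta')$ is an $a'$-ray from $\omega$ by \eqref{eq:phi},
and so equals $\omega+ta'$.

By lemma \ref{lem:tight}, $\log_{a_1}x=(Px,\xi_1)$. So
$U_1=U(a_1,\xi_1)\subset\Omega_1$ contains $Px$. Lemma \ref{lem:transport}
inductively gives vectors $\xi_j$ such that the closed convex sets
$U_j=U(a_j,\xi_j)\subset\Omega_j$ are nonempty and
\[
U_j\cap\Omega_{j+1}=U_{j+1}\cap\Omega_j .
\]

Suppose $o\notin U_1$. Then no $U_j$ contains $o$. Since
$U_j+\Omega_j\subset U_j$, the set $U_j$ meets every interior ray of
$\Omega_j$ in a half line. So there is a function $g:(0,4)\to(0,\infty)$ such
that, for $\theta$ in the interior of the parameter interval of $c_j$,
\[
r\gamma(\theta)\in U_j\iff rg(\theta)\geq1 .
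\]
Convexity of the sets $U_j$ says that $\ddot g+g\leq0$ in the support sense.
This is impossible for a positive function on an interval of length $>\pi$.

Hence $o\in U_1$. The point $b=\phi_{a_1,\xi_1}(o)$ has $Pb=o$, so it lies in
$CB$. Finally $d(x,b)\leq|Px|=u(x)$, and thus $\delta(x)=0$.
\end{proof}

The radius assumption produces a tight point where it is needed.

\begin{thm}\label{thm:defect}
If $\rad A\geq\pitwo$, then $\delta\equiv0$. Thus either $Z=A$, or
$B\neq\emptyset$ and $|xA|+|xB|=\pitwo$ for all $x\in Z$.
\end{thm}

\begin{proof}
Let $x$ maximize $\delta$ on $Z$ and suppose $\delta(x)>0$. Choose $a\in A$
with $\ip{Px}a\leq0$, and an $a$-ray from $x$. By lemma \ref{lem:mono} and
homogeneity,
\[
\delta(x)\leq\delta(x_t)\leq\delta(x)|x_t|^2
=\delta(x)\left(1+2t\ip xa+t^2\right).
\]
Hence $\ip xa\geq0\geq\ip{Px}a$. By \eqref{eq:sandwich} and lemma
\ref{lem:tight} the point $x$ is tight. This contradicts lemma
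\ref{lem:long}.
\end{proof}

From now on assume $\rad A\geq\pitwo$ and $B\neq\emptyset$. Every $x\in CZ$
is then a sum $p+q$ with $p\in CA$ and $q\in CB$. For two such sums,
\eqref{eq:sub} gives
\begin{equation}\label{eq:Pi}
\ip{p+q}{p'+q'}\leq\ip p{p'}+\ip q{q'} .
\end{equation}
So $\Pi(p+q)=(p,q)$ is a well defined, norm preserving, short map
$CZ\to CA\times CB$. We henceforth take $P$ to be its first component. By
\eqref{eq:sandwich} all points are tight.

Differentiating $|xA|+|xB|=\pitwo$ at $a\in A$ shows that $d(\eta,T_aA)$ is
the maximum of $\ip\eta\xi$ over the directions $\xi$ of geodesics from $a$
to $B$. So these directions fill out $N_a$. For $b\in B$ let
$N_b\subset S_bZ$ be the set of directions of geodesics to $A$. The same
computation at $b$ shows that $N_b$ and $S_bB$ are each other's polars. By
hinge comparison the endpoint maps
\[
e_a:N_a\to B,\qquad e_b:N_b\to A
\]
are short. We identify both $e_a^{-1}(b)$ and $e_b^{-1}(a)$ with the space of
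geodesics between $a$ and $b$.

\begin{prop}\label{prop:logs}
The logarithms at $a\in A$ are exactly the vectors $(\log_ap,\xi)$ with
$p\in CA$ and $\xi\in CN_a$. Moreover
$\Pi\exp_a(\log_ap,\xi)=(p,e_a\xi)$.
\end{prop}

\begin{proof}
Every logarithm has this form by lemma \ref{lem:tight}. Conversely, let
$x=\exp_a(\log_ap,\xi)$ and $q=e_a\xi$. Lemma \ref{lem:exp} gives
\[
\ip xp\geq|p|^2,\qquad\ip xq\geq|q|^2,\qquad|x|^2\leq|p|^2+|q|^2 .
\]
By \eqref{eq:Pi} this forces $\Pi x=(p,q)$. In particular $\ip xa=\ip pa$, so
$\exp_a(\log_ap+ta,\xi)$ is an $a$-ray from $x$. It converges to
$(\log_ap,\xi)$.
\end{proof}

In particular $U(a,\xi)=\Omega$ always. So for a geodesic $c$ from $a$ to
$a'$, lemma \ref{lem:transport} defines a \emph{parallel transport}
$\tau_c:CN_a\to CN_{a'}$ with
\begin{equation}\label{eq:tau}
\exp_a(\omega,\xi)=\exp_{a'}(\omega,\tau_c\xi)\qquad
\text{for }\omega\in\Omega .
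\end{equation}
Taking $\omega=ta'$ with $t\to\infty$ shows that $\tau_c$ is short. Its
inverse is the transport along the reversed geodesic, so it is an isometry.
Taking $\omega=o$ shows that $e_{a'}\tau_c=e_a$. Transport is compatible with
subdivision, and we extend it to broken geodesics.

\begin{prop}\label{prop:submetry}
The maps $e_a$, $e_b$, and $\Pi$ are submetries, and $N_b$ has no boundary.
\end{prop}

\begin{proof}
Let $c$ start at $a$ and let $\xi\in e_a^{-1}(b)$. The short map
$(\omega,t)\mapsto\exp_a(\omega,t\xi)$ on $\Omega\times[0,\infty)$ preserves
distances, since its composition with $\Pi$ does. It gives a spherical
triangle with base $c$ and apex $b$, whose other two sides correspond to
$\xi$ and $\tau_c\xi$. Its directions at $b$ form a lift of $c$ to $N_b$ with
the same length and with prescribed initial point. So $e_b$ is a submetry.

An infinite local geodesic in $A$ can be lifted piece by piece, and the lift
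is a local geodesic because $e_b$ is short. If $N_b$ had boundary, then
$f=\sin|\cdot\,\partial N_b|\geq0$ would satisfy $\ddot f+f\leq0$ along the
lift, and would therefore vanish on it. As $e_b$ is open, theorem
\ref{thm:geod} would make $\partial N_b$ dense. So $N_b$ has no boundary.

By theorem \ref{thm:RW}(1), every geodesic from $b$ to $a$ now makes the
angle $\pitwo$ with every geodesic in $B$ from $b$. By theorem \ref{thm:GM}
they span a spherical triangle, whose directions at $a$ lift the second
geodesic to $N_a$. So $e_a$ is a submetry.

Finally let $\Pi x=(p,q)$, and choose $a\in A$ with $p=|p|a$. Then
$x=\exp_a(p,\xi)$ with $e_a\xi=q$. Given $(p',q')$, choose $\xi'$ over $q'$
with $d(\xi,\xi')=d(q,q')$. The point $\exp_a(\log_ap',\xi')$ lies over
$(p',q')$, and its distance from $x$ is at most that of $(p',q')$ from
$(p,q)$.
\end{proof}

Two consequences will be used again. First, if some $e_a$ is injective, then
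all are, by parallel transport. In that case $\Pi$ is an injective submetry,
and $Z=A*B$. Second, if $x_t\to\eta$ along $b\in B$, then by \eqref{eq:first}
every limit point $p$ of $Px_t$ satisfies
\begin{equation}\label{eq:atb}
|p|\leq|\eta|,\qquad
\ip pa=\max_{\sigma\in e_b^{-1}(a)}\ip\eta\sigma\quad\text{for }a\in A .
\end{equation}

\begin{cor}\label{cor:diam}
If $\diam A>\pitwo$, then $Z=A*B$.
\end{cor}

\begin{proof}
Let $|aa'|=\diam A$, and suppose that $e_b^{-1}(a')$ contains two points
$\sigma_1\neq\sigma_2$. Apply \eqref{eq:atb} to $\eta=\sigma_1+\sigma_2$. By
\eqref{eq:sub}, and since $e_b$ is short, we obtain $p\in CA$ with $|p|<2$
and $\ip pa\leq2\ip{a'}a<0$. Then $|\hat pa|>\diam A$, which is absurd. So
$e_{a'}$ is injective.
\end{proof}

The last result of this section does not assume that $A$ is split.

\begin{cor}\label{cor:rad}
If $A\subset Z$ is any retract with $\rad A>\pitwo$, then $Z=A*A^\circ$.
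\end{cor}

\begin{proof}
The radius assumption implies that $A$ has no boundary. We use induction on
$\dim A$, the case $A=\Sph^0$ being the maximal diameter theorem. We have
$\rad S_aA>\pitwo$ for all $a$ by \cite[Lemma 5.2.1]{Pe}. So $A$ is split, by
lemma \ref{lem:retract} and the induction hypothesis. Now apply theorem
\ref{thm:defect} and corollary \ref{cor:diam}.
\end{proof}

\begin{proof}[Proof of the Submetry Theorem]
If $\dim\hat E=0$, then $X$ is the suspension of $\hat S$. Otherwise
$\hat E\subset X$ is split: use corollary \ref{cor:sphere}(2) at points of
the first kind, and corollary \ref{cor:rad} in $S_aX$ at points of the second
kind. The assertions are then theorem \ref{thm:defect}, proposition
\ref{prop:submetry}, and the last two corollaries.
\end{proof}

\section{Examples}

\begin{example}[Linear Quotients]
Let $G\subset O(k+1)$ be a compact group with no orbit spanning $\R^{k+1}$,
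and let it act isometrically on a space $W$ with $\curv\geq1$ and nonempty
boundary. Every point of $X=(\Sph^k(1)*W)/G$ is at distance $\pitwo$ from
some point of $\Sph^k(1)/G$, so $X$ has maximal radius. This is an instance
of the construction in \cite[Example 3.5]{GP}.

For example, let $G$ be the group of unit scalars in $\K=\R$, $\mathbb C$, or
$\mathbb H$, acting on $\K^2$. Let $W$ be an invariant convex neighborhood of
a pole, inside a hemisphere of the unit sphere of $\K^j\oplus\R$. Then
$\partial X$ is homeomorphic to $\K\mathbb P^{j+1}$. If singular boundaries
are allowed the action need not be free: one can take $O(m)$ acting on $m+1$
copies of $\R^m$.
\end{example}

\begin{example}[Cayley Type]
Give $\Oc\mathbb P^2$ the symmetric metric of diameter $\pitwo$. Fix a point
$b$ in it and a number $R\in(0,\pitwo)$. The set
\[
\{(x,h)\in C(\Oc\mathbb P^2)\times\R\mid h\geq\cot R\,\ip xb\}
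\]
is a convex cone. Its unit sphere $X^{17}$ has $\curv\geq1$ and boundary
homeomorphic to $\Oc\mathbb P^2$. Since two projective lines meet, for each
$x$ there is $a\in\Oc\mathbb P^2$ with $\ip ax=\ip ab=0$. Then $(a,0)\in X$
is orthogonal to $(x,h)$, so $\rad X=\pitwo$.

This space does not fall under case (1) of the Manifold Boundary Theorem,
where the boundary is either convex or a homology sphere. Nor does it fall
under case (2). There the boundary is a free quotient of the homotopy sphere
$\Sph^k*\partial W$, and so has $\pi_i\neq0$ for some $i\leq4$. Thus case (3)
is needed.
\end{example}

\section{Linearity of the Normal Sphere}

In the last two sections $X$ is as in the Manifold Boundary Theorem and
$Z=D(X)$. Thus $Z-\{s,\bar s\}$ is a homology manifold.

The condition $\rad\geq\pitwo$ passes to the intersection of a decreasing
family of compact sets. So among the polar sets of $X$ that lie in $E$ and
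have radius $\geq\pitwo$ there is a minimal one, $A$. It has no boundary,
since otherwise its own edge would be a smaller such set by
\cite[Proposition 2.9]{GP}. Hence $A$ is a reduced edge, and it is split in
$Z$ by corollary \ref{cor:sphere}. Let $B\subset Z$ be its polar.

If $Z=A*B$, then dividing by $\iota$ gives case (1). \emph{We assume from now
on that $Z\neq A*B$.} Then $\dim A\geq1$, no $e_a$ is injective, and
$\diam A=\pitwo$ by corollary \ref{cor:diam}. Also $\dim B\geq1$, as
otherwise $Z$ would be a suspension with poles $B=\{s,\bar s\}$ and $e_a$
would be injective. Since $e_a$ is a submetry, the points with more than one
preimage form an open subset of $B$. Fix such a point $b\neq s,\bar s$, and
write
\[
Y=N_b,\qquad\psi=e_b:Y\to A .
\]
The fibers of $\psi$ will be called \emph{leaves}, and unions of leaves
\emph{saturated}. By parallel transport every leaf has more than one point.
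Proposition \ref{prop:submetry} and theorem \ref{thm:join} give
\begin{equation}\label{eq:splitb}
S_{b'}Z=N_{b'}*S_{b'}B\qquad\text{for all }b'\in B-\{s,\bar s\}.
\end{equation}
In particular $CY$ is a homology manifold. As $\psi$ is a submetry, the polar
in $Y$ of $\psi^{-1}(C)$ is $\psi^{-1}(C^\circ\cap A)$.

\begin{lem}\label{lem:factor}
If $F$ is a nonempty polar set of $A$, then $\tilde F=\psi^{-1}(F)$ is a join
factor of $Y$ without boundary.
\end{lem}

\begin{proof}
By theorem \ref{thm:join} it suffices to show that $\tilde F$ has no
boundary. Let $\sigma\in\tilde F$ and $a=\psi(\sigma)$, and let $\xi\in N_a$
correspond to $\sigma$. Take a sublimit along $b$ of the maps
$\omega\mapsto\exp_a(\omega,t\xi)$, and project it to the factor $CY$ of
$T_bCZ$. This gives a short map $g:T_aCA\to CY$ with $g(ta)=t\sigma$. By
\eqref{eq:atb} and proposition \ref{prop:logs}, the points
$\psi g(\log_ap)$ and $p$ have the same inner product with every point of
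$A$. So they are equal.

Now take sublimits of $g$ along $a$ and of $\psi$ along $\sigma$. We obtain
short maps
\[
g':T_aCA\to T_\sigma CY,\qquad\psi':T_\sigma CY\to T_aCA
\]
which preserve the vertices and satisfy $\psi'g'=\mathrm{id}$. So $g'$ is an
isometry onto a subcone, and $g'\psi'$ is a short retraction onto it. By
theorem \ref{thm:join} and lemma \ref{lem:proj},
\begin{equation}\label{eq:vertical}
T_\sigma CY=T_aCA\times C\Lambda
\end{equation}
for some $\Lambda$, and $\psi'$ is the projection. Here $\Lambda$ has no
boundary because $Y$ has none. From $d(\cdot,C\tilde F)=d(\psi(\cdot),CF)$ we
get $T_\sigma C\tilde F=T_aCF\times C\Lambda$. Hence $\sigma$ is a boundary
point of $C\tilde F$ if and only if $a$ is a boundary point of $CF$.

Suppose that $\tilde F$ has boundary. It is not a point, so it has positive
dimension. Its boundary is saturated, so the distance to the boundary is
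constant on leaves. The soul of $\tilde F$ is unique, and is therefore a
leaf. But no leaf is a single point.
\end{proof}

\begin{prop}\label{prop:round}
$CY$ is a Euclidean space $V$.
\end{prop}

\begin{proof}
Write $CY=V\times K_1\times\cdots\times K_j$ as in theorem \ref{thm:deRham},
and identify the factors with their fibers through $o$. By uniqueness, every
direct factor through $o$ is the product of a linear subspace of $V$ and some
of the $K_i$.

Let $y\in Y$ have a nonzero component in each $K_i$. Such points are dense.
The set $F_y=\psi(y)^\circ\cap A$ is nonempty, and $C\tilde F_y$ is a direct
factor on which $\ip y\cdot\leq0$. It thus contains no $K_i$, and is a linear
subspace of $V$. Let $V_1$ be the span of all these subspaces. Its unit
sphere is the double polar of the saturated set $\bigcup_y\tilde F_y$. So it
is the preimage of a polar set $A_1$ of $A$.

The set $A_1$ meets $a^\circ$ for a dense set of $a\in A$, and hence for all
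$a\in A$. In particular $\rad A_1\geq\pitwo$. By minimality $A_1=A$, and so
$CY=V_1$.
\end{proof}

To identify the leaves we use the Jordan algebra of quadratic forms that are
constant on them. This device is due to Mendes and Radeschi \cite{MR}, who
work with smooth foliations. We need only the following algebraic fact; see
\cite[Section 3 and Appendix A]{MR}. Let $\J$ be a linear space of symmetric
endomorphisms of $V$ that contains $I$ and is closed under squaring. Then
$(V,\J)$ is an orthogonal direct sum of pairs of two kinds:
\begin{enumerate}
\item[(i)] $\J=\Herm_r(\K)$ acts by left multiplication on $r\times m$
matrices over $\K=\R$, $\mathbb C$, or $\mathbb H$;
\item[(ii)] $\J$ is spanned by $I$ and anticommuting symmetric involutions
$L_0,\dots,L_d$, where $d\geq1$.
\end{enumerate}

\begin{thm}\label{thm:linear}
Either the leaves are the orbits of a nontrivial compact group $G\subset O(V)$
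which acts freely on $Y$ and has no orbit spanning $V$, or $\psi$ is the Hopf
fibration $\Sph^{15}(1)\to\Sph^8(\frac12)$.
\end{thm}

\begin{proof}
Extend $\psi$ to $V$, and let $\J$ consist of the symmetric $L$ for which
$\ip{Lx}x$ is constant on leaves. The slope $2|Lx|$ of such a function is
also constant on leaves, as $\psi$ is a submetry. So $\J$ is closed under
squaring. The projections in $\J$ are those onto saturated subspaces. By
lemma \ref{lem:factor}, these subspaces are exactly the cones over the
preimages of polar sets of $A$. Hence $\rad A\geq\pitwo$ says:
\begin{equation}\label{eq:kill}
\text{every }x\in V\text{ is annihilated by a nonzero projection in }\J .
\end{equation}
If this fails for each summand of $(V,\J)$, then it fails for their sum. So
it holds for one summand, and by minimality of $A$ there is only one.

Each positive definite $M\in\J$ permutes the leaves. To see this, note that
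$L=M^{-1}-I\in\J$ and that $Mx$ is the unique minimum point of
$y\mapsto\ip{Ly}y+|x-y|^2$. If $x'$ is in the leaf of $x$, then the leaf of
$Mx$ contains a point $y'$ with $|x'-y'|=|x-Mx|$. By symmetry the minimum
values for $x$ and $x'$ agree, so $y'=Mx'$. The same applies to $M^{-1}$.

In case (i), \eqref{eq:kill} means $m<r$. The matrix $xx^*$ is constant on
leaves. So the leaf through a matrix $x_0$ of rank $m$ is $x_0G$ for a closed
subset $G$ of the unitary group $U(m,\K)$. The group generated by the
positive definite matrices contains $SL(r,\K)$, which is transitive on
matrices of rank $m$. Hence the leaf through every such matrix $x$ is $xG$.
Applying this to $xg$ gives $gG=G$ for $g\in G$, so $G$ is a group. By
continuity all leaves are orbits, and by \eqref{eq:kill} none of them spans.
By \eqref{eq:vertical} the tangent cones of $A=Y/G$ are Euclidean. So all
slice representations are trivial, and all orbits in $Y$ are principal. As
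the action is free on matrices of rank $m$, it is free on $Y$.

In case (ii), \eqref{eq:kill} says that each $x$ is fixed by some
$L=\sum\alpha_iL_i$ with $\sum\alpha_i^2=1$. Let $V_\pm$ be the eigenspaces
of $L_0$, and take $x=x_++x_-$ with unit vectors $x_\pm\in V_\pm$. Then
$2\alpha_0=\ip{Lx}{L_0x}=\ip x{L_0x}=0$, so $Lx_+=x_-$. Thus the orthogonal
multiplication $\mathrm{span}(L_1,\dots,L_d)\times V_+\to V_-$ has
$d=\dim V_\pm$. By Hurwitz's theorem, $V=\K^2$ and $\J=\Herm_2(\K)$ for a
normed division algebra $\K$. This is case (i) again unless $\K=\Oc$.

When $\K=\Oc$ the Hopf fibers are saturated. The group generated by the
positive elements of $\J$ contains $\mathrm{Spin}(9)$. It is transitive on
the Hopf fibers, and the stabilizer of a fiber acts on it as $SO(8)$. A
partition of $\Sph^7$ into closed sets that is invariant under $SO(8)$
consists of points, of antipodal pairs, or of the whole sphere. In the first
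two cases $\J$ would contain every symmetric endomorphism. So the leaves are
the Hopf fibers.
\end{proof}

\section{Rigidity for Manifold Boundary}

We now know that $\psi$ is a smooth Riemannian submersion. By the proof of
proposition \ref{prop:submetry}, parallel transport acts on the sets
$e_a^{-1}(b)=\psi^{-1}(a)$ by horizontal lifting. Fix $a\in A$ and write
$N=N_a$ and $e=e_a$. Let $H$ be the group of isometries of $N$ given by
transport around broken geodesic loops at $a$.

\begin{lem}\label{lem:hol}
The group $H$ is compact, and its orbits are the fibers of $e$. It acts
faithfully on $e^{-1}(b)$, and all orbits over $B-\{s,\bar s\}$ are
equivalent to this one. In the two cases of theorem \ref{thm:linear} this
action is that of $G$ on itself and that of $SO(8)$ on $\Sph^7$,
respectively.
\end{lem}

\begin{proof}
Let $\beta$ be a geodesic in $B$ from $b'\neq s,\bar s$ to $b''$. We claim
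that a unit speed lift $\xi(t)$ of $\beta$ to $N$ is determined by $\xi(0)$.
By proposition \ref{prop:logs}, the geodesics from $a$ with directions
$\xi(t)$ form an isometrically embedded spherical triangle with base $\beta$.
Its directions at $b'$ form a geodesic from $\dot\beta(0)\in S_{b'}B$ to the
point of $N_{b'}$ that corresponds to $\xi(0)$. In the join
\eqref{eq:splitb} this geodesic is unique. It determines the triangle, which
proves the claim.

Lifting $\beta$ therefore defines a map $e^{-1}(b')\to e^{-1}(b'')$ that
commutes with the closure $\bar H$ of $H$. It is onto, since $\beta$ can be
lifted backwards, and it is bijective if $b''\neq s,\bar s$. So $\bar H$ acts
faithfully on $e^{-1}(b)$, and it remains to find the action of $H$ there.

Choose $z\in Y$ orthogonal to the leaf $\psi^{-1}(a)$. The great circle arcs
from $z$ to this leaf project to geodesics of length $\pitwo$, so they are
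horizontal. Hence $H$ is transitive on the leaf. In the first case it
commutes with the simply transitive group $G$, so it is simply transitive and
isomorphic to $G$. In the Hopf case, take the leaf to lie in $\Oc\oplus0$.
The geodesics to the opposite point of $A$ are indexed by the unit octonions
$w$, and they carry $(y,0)$ to $(0,wy)$. Left multiplications generate
$SO(8)$, which is the full holonomy group of the fibration. In both cases $H$
acts on the leaf as a compact group, so $H=\bar H$.
\end{proof}

The next two lemmas determine the metric of $CZ$, first on the fibers of $P$
and then across them.

\begin{lem}\label{lem:fiber}
If $Px=Px'=p$ and $a'\in A$ satisfies $\ip p{a'}=0$, then $d(x,x')$ is the
least distance between a logarithm of $x$ and a logarithm of $x'$ at $a'$.
\end{lem}

\begin{proof}
One inequality holds because $\exp_{a'}$ is short. The convex function
$\ip\cdot{a'}=\ip{P(\cdot)}{a'}$ is nonnegative, as $\diam A=\pitwo$. So it
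vanishes along a geodesic from $\hat x$ to $\hat x'$. By theorem
\ref{thm:GM} this geodesic spans a spherical triangle with $a'$. The two
sides at $a'$ give logarithms at distance $d(x,x')$.
\end{proof}

\begin{lem}\label{lem:pyth}
Let $P$ be a submetry between Alexandrov spaces, and let $Px$ be a regular
point. Assume $x_i\to x$, $Px_i'=Px$, and $d(x_i,x_i')=d(Px_i,Px)$. Then
\[
d(x,x_i)^2=(1+o(1))\left(d(Px,Px_i)^2+d(x,x_i')^2\right).
\]
\end{lem}

\begin{proof}
Rescale so that $d(x,x_i)=1$. A sublimit of $P$ is a submetry from the
tangent cone at $x$ onto a Euclidean space. Lines lift to lines, so by the
splitting theorem this is the projection of a product. There the identity
holds exactly.
\end{proof}

\begin{prop}\label{prop:quotient}
In the first case of theorem \ref{thm:linear}, $Z=(Y*N)/G$.
\end{prop}

\begin{proof}
Fix $y_0\in\psi^{-1}(a)$. Each $z\in Y$ is the end of the horizontal lift
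from $y_0$ of a broken geodesic. Let $\tau_z:CN\to CN_{\psi(z)}$ be the
transport along it. By lemma \ref{lem:hol} it depends only on $z$. Let
$g\in G$ act on $N$ as $\tau_{g^{-1}y_0}$. This identifies $G$ with $H$, and
$\tau_{gz}\circ g=\tau_z$. Define
\[
\Phi:(V\times CN)/G\to CZ,\qquad
\Phi[tz,\xi]=\exp_{\psi(z)}(t\psi(z),\tau_z\xi)\quad(t\geq0,\ z\in Y).
\]
Then $\Pi\Phi[y,\xi]=(\psi(y),e\xi)$. The map $\Phi$ is onto by theorem
\ref{thm:defect}. It is injective where $y\neq0$ because geodesics do not
branch. Where $y=0$ it is the isometry $CN/G\to CB$ induced by $e$.

Identify $T_{\psi(z)}CA$ with the horizontal subspace of $V$ at $z$. By
\eqref{eq:tau},
\begin{equation}\label{eq:Phi}
\Phi[y,\xi]=\exp_{\psi(z)}(y,\tau_z\xi)\qquad\text{whenever }
|z\hat y|=|\psi(z)\psi(\hat y)| .
\end{equation}
Let $y\neq0$. Taking $z=\hat y$ we see that
$d(\Phi[y,\xi],\Phi[y',\xi])=|y-y'|$ whenever $y'$ is nearest to $y$ in its
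orbit. Next take $z$ orthogonal to $Gy$. The logarithms of $\psi(y)$ at
$\psi(z)$ are the vectors $gy$. So by \eqref{eq:Phi} and proposition
\ref{prop:logs}, those of $\Phi[y,\xi]$ are the vectors $(gy,\tau_zg\xi)$.
Lemma \ref{lem:fiber} now gives
\[
d(\Phi[y,\xi],\Phi[y,\xi'])^2=\min_{g\in G}\left(|y-gy|^2+d(\xi,g\xi')^2\right)
=d([y,\xi],[y,\xi'])^2 .
\]

These two identities and the bound $d(\Phi[y,\xi],e\xi)\leq|y|$ show that
$\Phi$ is continuous. As it preserves norms, it is a homeomorphism. Let
$[y_i,\xi_i]\to[y,\xi]$, where $y\neq0$ and $y_i$ is nearest to $y$ in its
orbit. Apply lemma \ref{lem:pyth} to the submetries of both spaces onto $CA$,
using the auxiliary points $[y,\xi_i]$ and their images. It shows that $\Phi$
changes the distance from $[y,\xi]$ to $[y_i,\xi_i]$ by a factor tending to
$1$. Hence $\Phi$ and $\Phi^{-1}$ have pointwise Lipschitz constant $1$ away
from $CB$, and they are isometries on $CB$. In either space $CB$ is the zero
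set of a nonnegative convex function, so a geodesic meets it in at most an
interval. Therefore both maps are short.
\end{proof}

\begin{proof}[Proof of the Manifold Boundary Theorem]
It remains to divide by $\iota$ and to treat the Hopf case. We have
$S_aX=S_aA*W$, where $W$ has boundary and $N$ is the double of $W$. The
reflection $\iota$ commutes with parallel transport. So $H$ permutes the two
open halves of $N$. The orbit $e^{-1}(s)$ lies in one of them, since
geodesics from $a$ to $s$ stay in $X$. Hence $H$ preserves $W$ and fixes its
soul. By lemma \ref{lem:hol} this soul is $e^{-1}(s)$, and all other orbits
in $W$ are equivalent to $e^{-1}(b)$.

In the first case of theorem \ref{thm:linear}, $G$ therefore acts freely on
$W$ away from the soul. The map $\Phi$ commutes with $\iota$, so
$X=(Y*W)/G$. This is case (2).

In the Hopf case, let $N^*$ be $N$ minus its two fixed points. All orbits in
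$N^*$ have type $SO(8)/SO(7)$. So $N^*$ is an $\Sph^7$-bundle over
$B^*=B-\{s,\bar s\}$ with structure group $\pm1$. Since $CN$ is a homology
manifold, $N^*$ has the homology of a sphere of dimension $\dim N-1\geq7$.
Thus $B^*$ is connected and $H^1(B^*;\Z_2)=0$, so the bundle is trivial. Then
$H_7(N^*)\neq0$, which gives $\dim N=8$ and $n=17$.

It follows that $B$ is an interval with endpoints $s$ and $\bar s$. So
$\hat S=[0,R]$, and $W$ is a rotationally symmetric disc, with metric
$dr^2+f(r)^2g_{\Sph^7}$. The boundary $\partial X$ is the fixed set of
$\iota$, which is the union of the geodesics from the midpoint of $B$ to $A$.
This is the mapping cone of $\psi$, that is, the Cayley plane.

To compute the metric, identify the fibers of each $e_{a'}$ over $B^*$ with
the leaf $\psi^{-1}(a')$ by lifting the interval $B$. This commutes with
parallel transport. A generic point $x\in CX$ is then labeled by a pair
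$(y,q)\in V\times C\hat S$ with $\Pi x=(\psi(y),q)$. Moving $y$ horizontally
with $q$ fixed gives the horizontal curves of $P$. Let $y\in\Oc\oplus0$ and
$a'=\psi(0,1)$. By the description of transport in lemma \ref{lem:hol}, the
logarithms of $x$ at $a'$ are the points
\[
(|y|w,(w\hat y,q))\in\Sph^7(|y|)\times CW,\qquad w\in\Sph^7\subset\Oc .
\]
The orbit in $CW$ over $q$ has radius $\mu=|q|f(\hat q)$. As left and right
multiplications are isometries, $(w,\theta)\mapsto w^{-1}\theta$ is a
Riemannian submersion $\Sph^7(|y|)\times\Sph^7(\mu)\to\Sph^7(\lambda)$, where
$\lambda^{-2}=|y|^{-2}+\mu^{-2}$. So by lemma \ref{lem:fiber} the fibers of
$P$ have the metric $dq^2+\lambda^2g_{\Sph^7}$. By lemma \ref{lem:pyth} the
metric of $CX$ is
\[
d|y|^2+|y|^2g_h+dq^2+\lambda^2g_v .
\]
Setting $|y|=\cos t$ and $|q|=\sin t$ gives case (3).
\end{proof}

\begin{rem}\label{rem:finite}
Assume in addition that $\partial X$ is a $\Z_2$-homology sphere. The first
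paragraph of the proof of theorem \ref{thm:join} uses only $\Z_2$
coefficients. So it applies to $D(X)$ and gives $\dim A+\dim B=n-1$. The left
hand side equals $n-1-\dim G$ in case (2), and $9$ in case (3). Thus $X$ is a
join, or a quotient $(\Sph^k(1)*W)/G$ with $G$ finite. Doubling recovers the
Topological Regularity Theorem of \cite{GP}.
\end{rem}

\begin{thebibliography}{GP93}

\bibitem[Br]{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem[BMS]{BMS} E. Bru\`e, A. Mondino, and D. Semola, \emph{The metric
measure boundary of spaces with Ricci curvature bounded below}, Geom. Funct.
Anal. 33 (2023); arXiv:2205.10609.

\bibitem[BBI]{BBI} D. Burago, Yu. Burago, and S. Ivanov, \emph{A Course in
Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem[DK]{DK} Q. Deng and V. Kapovitch, \emph{Sharp bounds and rigidity
for volumes of boundaries of Alexandrov spaces}, arXiv:2308.14668.

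\bibitem[FL]{FL} T. Foertsch and A. Lytchak, \emph{The de Rham decomposition
theorem for metric spaces}, Geom. Funct. Anal. 18 (2008); arXiv:math/0605419.

\bibitem[GL]{GL} J. Ge and R. Li, \emph{Rigidity for positively curved
Alexandrov spaces with boundary}, arXiv:1811.04257.

\bibitem[GG]{GG} D. Gromoll and K. Grove, \emph{A generalization of Berger's
rigidity theorem for positively curved manifolds}, Ann. Sci. \'Ecole Norm.
Sup. 20 (1987).

\bibitem[GM]{GM} K. Grove and S. Markvorsen, \emph{New extremal problems for
the Riemannian recognition program via Alexandrov geometry}, J. Amer. Math.
Soc. 8 (1995).

\bibitem[GP93]{GP93} K. Grove and P. Petersen, \emph{A radius sphere
theorem}, Invent. Math. 112 (1993).

\bibitem[GP]{GP} K. Grove and P. Petersen, \emph{Alexandrov spaces with
maximal radius}, Geom. Topol. 26 (2022); arXiv:1805.10221.

\bibitem[HS]{HS} J. Harvey and C. Searle, \emph{Orientation and symmetries of
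Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. 27
(2017).

\bibitem[K]{K} V. Kapovitch, \emph{Perelman's stability theorem}, Surveys in
Differential Geometry XI, 2007.

\bibitem[KLP]{KLP} V. Kapovitch, A. Lytchak, and A. Petrunin,
\emph{Metric-measure boundary and geodesic flow on Alexandrov spaces}, J.
Eur. Math. Soc. 23 (2021).

\bibitem[LR]{LR} X. Li and X. Rong, \emph{Open Alexandrov spaces of
nonnegative curvature}, arXiv:2311.15174.

\bibitem[MR]{MR} R. Mendes and M. Radeschi, \emph{Singular Riemannian
foliations and their quadratic basic polynomials}, Transform. Groups 25
(2020); arXiv:1611.02067.

\bibitem[OS]{OS} Y. Otsu and T. Shioya, \emph{The Riemannian structure of
Alexandrov spaces}, J. Differential Geom. 39 (1994).

\bibitem[P1]{P1} G. Perelman, \emph{Alexandrov's spaces with curvatures
bounded from below II}, preprint, 1991.

\bibitem[P2]{P2} G. Perelman, \emph{Proof of the soul conjecture of Cheeger
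and Gromoll}, J. Differential Geom. 40 (1994).

\bibitem[Pe]{Pe} A. Petrunin, \emph{Semiconcave functions in Alexandrov's
geometry}, Surveys in Differential Geometry XI, 2007.

\bibitem[RW]{RW} X. Rong and Y. Wang, \emph{Finite quotient of join in
Alexandrov geometry}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1609.07747.

\bibitem[Wi]{Wi} F. Wilhelm, \emph{The radius rigidity theorem for manifolds
of positive curvature}, J. Differential Geom. 44 (1996); arXiv:dg-ga/9505007.

\end{thebibliography}

\end{document}
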